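# Rigid cohomology and the overconvergent de Rham–Witt complex via Jouanolou's trick

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lawless proved that rational overconvergent de Rham–Witt cohomology is functorially isomorphic to rigid cohomology on all smooth varieties over a perfect field. We give a short proof. Instead of gluing local comparison maps, we replace the variety by a single affine variety with the same cohomology in both theories. A supplementary section removes the separatedness hypothesis.

## 1. Introduction

Let $k$ be a perfect field of characteristic $p>0$. Let $W=W(k)$, with Frobenius $\sigma$, and let $K=W[1/p]$. A *variety* is a separated $k$-scheme of finite type, not necessarily connected. For a smooth variety $X$, let $W^\dagger\Omega^\bullet_{X/k}$ be the overconvergent de Rham–Witt complex of Davis, Langer and Zink [DLZ]. Put

$$H_{\rm rig}(X)=H^*_{\rm rig}(X/K),\qquad H_W(X)=\mathbb H^*(X,W^\dagger\Omega^\bullet_{X/k})\otimes\mathbb Q .$$

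**Theorem 1.** *For smooth varieties $X$ there is an isomorphism in the derived category $D(K)$, functorial in $X$,*

$$c_X:\ R\Gamma_{\rm rig}(X/K)\xrightarrow{\ \sim\ }R\Gamma(X,W^\dagger\Omega^\bullet_{X/k})\otimes\mathbb Q .$$

*It is the unique natural transformation given on affine varieties by the maps $t_F$ recalled in §2.*

### Previous results

Davis, Langer and Zink proved the comparison for affine $X$ [DLZ, §3] and then for quasi-projective $X$ [DLZ, §4]. Davis and Zureick-Brown [DZB] and Ertl and Sprang [ES] refined the affine case to integral coefficients.

The general case is the main theorem of Lawless [L], and his proof is the only one I know. Theorem 1 has the same scope as his theorem. He embeds $X$ as an open subscheme of a proper scheme, so $X$ is a variety in our sense, and his isomorphism and its functoriality are in $D^+(K)$.

Lawless takes the local comparison from [DLZ]. The difficulty is to globalise it, because the local maps of complexes depend on choices. He builds a split hypercovering, embeds a truncation of it in a simplicial frame, and proves a vanishing theorem on the resulting dagger spaces. He then applies cohomological descent along bisimplicial étale-proper hypercoverings. Finally he checks that each choice is immaterial and can be made compatibly with a given morphism.

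### What is new

Our proof has three steps.

1. A mapping cylinder shows that the affine comparison is natural on cohomology.
2. Both theories are then invariant under affine-space bundles, by Mayer–Vietoris in each theory separately.
3. Every smooth variety has such a bundle with affine total space.

No maps of complexes are glued. The proof uses no simplicial objects, dagger tubes or truncations, and no finiteness or vanishing theorem for rigid cohomology. It uses nothing from [L] or from [DLZ, §4], so it also reproves the quasi-projective case.

The conclusion of Step 1 is known [DLZ, ES], but we give a short direct proof. Step 3 is the Jouanolou–Thomason lemma ([J, Lemme 1.5], [We, Prop. 4.4]), which we also prove. The idea of using it to pass from affine to general schemes comes from those two papers on K-theory. The contribution here is to show that it replaces the whole descent argument.

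Section 4 is not needed for Theorem 1. It extends the comparison to non-separated smooth schemes of finite type, which [L] does not cover.

## 2. The results we quote

Apart from (A), these concern only affine varieties.

**(A) Mayer–Vietoris.** Each of $H=H_{\rm rig}$ and $H=H_W$ is a contravariant functor. For an open cover $X=U\cup V$ there is a long exact sequence, compatible with pullback,

$$\cdots\to H^i(X)\to H^i(U)\oplus H^i(V)\to H^i(U\cap V)\to H^{i+1}(X)\to\cdots .$$

For $H_W$ this holds because $W^\dagger\Omega^\bullet_{X/k}$ is a complex of Zariski sheaves, functorial in $X$ [DLZ, §1]. For $H_{\rm rig}$ it comes from Berthelot's exact sequence $0\to j_X^\dagger\to j_U^\dagger\oplus j_V^\dagger\to j^\dagger_{U\cap V}\to0$; see [B, §§1–2] and [CT].

**(B) Lifts.** A *lift* $A^\dagger$ of a smooth $k$-algebra $A$ is the weak completion of a smooth $W$-algebra with reduction $A$. Lifts exist [E, Thm. 6]. Let $A^\dagger,B^\dagger,C^\dagger$ be lifts and let $\varphi:A\to C$ be a $k$-algebra map.

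1. The map $\varphi$ lifts to a $W$-algebra map $\psi:A^\dagger\to C^\dagger$ [vdP, Thm. 2.4.4]. If $\varphi$ is surjective, so is $\psi$ [MW, Thm. 3.2].
2. Suppose that $g:C^\dagger\to B^\dagger$ is surjective and that $h:A^\dagger\to B^\dagger$ lifts $(g\bmod p)\circ\varphi$. Then $\psi$ can be chosen with $g\psi=h$.

The second statement says that $A^\dagger$ is "very smooth" ([MW, Def. 2.4], [Ar, Thm. 3.3.2]). It is Hensel's lemma for the surjection $C^\dagger\to B^\dagger\times_BC$. After twisting the $W$-structure of $A^\dagger$, both statements apply to $\sigma$-semilinear maps. In particular, each $A^\dagger$ has a $\sigma$-semilinear lift $F$ of the absolute Frobenius.

**(C) Monsky–Washnitzer cohomology.** Let $\Omega^\bullet_{A^\dagger}$ be the continuous de Rham complex over $W$. For smooth $X=\operatorname{Spec}A$ there is a functorial isomorphism

$$H_{\rm rig}(X)\cong H^*(\Omega^\bullet_{A^\dagger})\otimes\mathbb Q,$$

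where a morphism acts on the right through any of its lifts [B, Prop. 1.10]. For such $X$, the map $H_{\rm rig}(X)\to H_{\rm rig}(X\times\mathbb A^1)$ is bijective, by termwise integration in the new variable [MW, §5].

**(D) The comparison for one affine variety and one Frobenius lift.** For smooth $X=\operatorname{Spec}A$ we have $H_W(X)=H^*(W^\dagger\Omega^\bullet_{A/k})\otimes\mathbb Q$ [DLZ, §1]. Given $(A^\dagger,F)$, let $t_F$ be the composite

$$A^\dagger\to W(A^\dagger)\to W(A),$$

where the first map sends $a$ to the Witt vector with ghost components $(a,Fa,F^2a,\dots)$. Then $t_F$ lands in $W^\dagger(A)$. It extends to a map of differential graded algebras

$$t_F:\Omega^\bullet_{A^\dagger}\to W^\dagger\Omega^\bullet_{A/k},$$

which is a quasi-isomorphism after tensoring with $\mathbb Q$ [DLZ, Prop. 3.2 and Cor. 3.25].

Lawless's proof also rests on this local comparison. He quotes it in a stronger form, for arbitrary special frames and functorially in the frame.

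## 3. Proof of Theorem 1

The functor $H^*$ is an equivalence from $D(K)$ to graded $K$-vector spaces, because $K$ is a field. It therefore suffices to prove the theorem for the functors $H_{\rm rig}$ and $H_W$.

### Step 1. Naturality on affine varieties

A *marking* of a smooth affine variety $X=\operatorname{Spec}A$ is a choice of $(A^\dagger,F)$. By (C) and (D), it gives an isomorphism $c_X:H_{\rm rig}(X)\to H_W(X)$.

**Lemma 2.** *Every morphism $f:Y\to X$ between marked smooth affine varieties satisfies $c_Yf^*=f^*c_X$. In particular, taking $f=\mathrm{id}$, the map $c_X$ is independent of the marking.*

*Proof.* Call $f$ *compatible* if $c_Yf^*=f^*c_X$, and *strict* if it has a lift commuting with the two Frobenius lifts. Composites of compatible morphisms are compatible. Strict morphisms are compatible, by the formula for $t_F$ and because $A^\dagger$ generates $\Omega^\bullet_{A^\dagger}$ as a differential graded algebra.

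We first note that markings extend along closed immersions. Let $\operatorname{Spec}B\hookrightarrow\operatorname{Spec}C$ be a closed immersion of smooth affine varieties, with source marked by $(B^\dagger,F_B)$). Choose $C^\dagger$ and lift $C\to B$ to a surjection $g:C^\dagger\to B^\dagger$, using (B1). Apply (B2) with $\varphi$ the Frobenius of $C$ and $h=F_Bg$. This gives a Frobenius lift $F_C$ with $gF_C=F_Bg$. For the marking $(C^\dagger,F_C)$, the immersion is strict.

Now let $P=Y\times X$. Mark it by the weakly completed tensor product of the two lifts, with the tensor product of their Frobenius lifts. The projection $q:P\to X$ is then strict. Consider

$$a:Y\to P\times\mathbb A^1,\quad y\mapsto(y,f(y),0),\qquad\qquad b:P\to P\times\mathbb A^1,\quad u\mapsto(u,1).$$

Together they form a closed immersion of the marked variety $Y\sqcup P$. So we can mark $P\times\mathbb A^1$ in such a way that both $a$ and $b$ are strict.

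Let $r:P\times\mathbb A^1\to P$ be the projection, so that $rb=\mathrm{id}$. By (C), $b^*$ is bijective on $H_{\rm rig}$. Since $b$ is compatible, $b^*$ is also bijective on $H_W$. Thus $r^*=(b^*)^{-1}$ in both theories, and $r$ is compatible. Hence so is $f=qra$. ∎

### Step 2. Invariance under affine bundles

An *affine bundle* is a morphism that, Zariski locally on the target, is a projection $U\times\mathbb A^n\to U$. Affine bundles are smooth affine morphisms and are stable under base change.

**Lemma 3.** *Let $\pi:Y\to X$ be a morphism of smooth varieties. Call an open $U\subset X$ good if $H(U)\to H(\pi^{-1}U)$ is bijective in both theories. Suppose that $X$ is covered by affine opens $X_i$ all of whose affine opens are good. Then $X$ is good.*

*In particular, affine bundles induce isomorphisms in both theories.*

*Proof.* If a family of good opens is stable under intersection, then any union $U_1\cup\dots\cup U_n$ of its members is good. This follows by induction from (A) and the five lemma, since $(U_1\cup\dots\cup U_{n-1})\cap U_n$ is a union of $n-1$ members.

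Apply this first to the affine opens of one $X_i$. It shows that every open of $X_i$ is good. Then apply it to the family of all opens contained in some $X_i$. It shows that $X$ is good.

For an affine bundle, choose the $X_i$ to be trivialising. Their affine opens are good by (C) and Lemma 2. ∎

### Step 3. Replacing $X$ by an affine variety

**Lemma 4** (Jouanolou–Thomason). *Every smooth variety $X$ admits an affine bundle $\pi:T\to X$ with $T$ affine.*

*Proof.* We may assume that $X$ is connected. Cover it by nonempty affine opens $U_1,\dots,U_n$. Let $D_i$ be the sum of the codimension-one components of $X\setminus U_i$. This is a Cartier divisor, as $X$ is smooth. Let $s_i$ be the canonical section of $\mathcal O(D_i)$. In the vector bundle with sheaf of sections $\bigoplus_i\mathcal O(-D_i)$, define

$$T=\Big\{(t_1,\dots,t_n):\ \sum_i s_it_i=1\Big\}.$$

Over $U_i$ we can solve for $t_i$, so $\pi:T\to X$ is an affine bundle. The $e_i=s_it_i$ are global functions on $T$ with sum $1$. The locus $T_{e_i}$ where $e_i$ is invertible lies over $X\setminus D_i$.

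We now use separatedness. If $V\subset X\setminus D_i$ is an affine open, then $V\cap U_i$ is affine, and its complement in $V$ has codimension at least $2$. By normality these two affine schemes have the same functions, so they are equal. Hence $X\setminus D_i=U_i$.

It follows that $T_{e_i}$ is a principal open of the affine scheme $\pi^{-1}(U_i)$, so it is affine. Since the $e_i$ generate the unit ideal of $\mathcal O(T)$, the scheme $T$ is affine. ∎

### Conclusion

For a smooth variety $X$, choose $\pi:T\to X$ as in Lemma 4. By Lemma 3 we can define an isomorphism

$$c_X:\ H_{\rm rig}(X)\xrightarrow{\ \pi^*\ }H_{\rm rig}(T)\xrightarrow{\ c_T\ }H_W(T)\xrightarrow{\ (\pi^*)^{-1}\ }H_W(X).\tag{1}$$

Let $f:X\to X'$ be a morphism, and define $c_{X'}$ using any such bundle $\pi':T'\to X'$. Put $P=T\times_{X'}T'$, with projections $u:P\to T$ and $v:P\to T'$. Then $u$ is an affine bundle, so $P$ is a smooth affine variety. Using (1), Lemma 2 and the identity $f\pi u=\pi'v$, we get

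$$(\pi u)^*\,c_X\,f^*=c_P\,(f\pi u)^*=c_P\,(\pi'v)^*=(\pi'v)^*\,c_{X'}=(\pi u)^*\,f^*\,c_{X'}.\tag{2}$$

The map $(\pi u)^*$ is bijective by Lemma 3, so $c_Xf^*=f^*c_{X'}$.

Taking $f=\mathrm{id}$ shows that $c_X$ is independent of $T$. For affine $X$ we may take $T=X$, so $c$ extends the maps of Step 1. Any natural extension of those maps must satisfy (1), which gives uniqueness. This proves Theorem 1. ∎

**Remark.** The isomorphism commutes with Frobenius, as required for the application in [L]. For affine varieties this follows from $t_F\circ F=W(\mathrm{Frob})\circ t_F$. The general case follows from (1), since $\pi^*$ commutes with Frobenius.

## 4. Supplement: non-separated schemes

In this section all schemes are smooth and of finite type over $k$, but need not be separated. Rigid cohomology extends to such schemes by Zariski descent, for example through the overconvergent site [LS]. We use only that this extension satisfies (A). Lemma 3 then holds with the same proof.

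**Theorem 5.** *The isomorphism of Theorem 1 extends uniquely to a natural isomorphism on all smooth $k$-schemes of finite type.*

Finite type cannot be dropped. For a countably infinite disjoint union of copies of $\operatorname{Spec}k$, restriction to the points maps $H^0_{\rm rig}$ onto $K^{\mathbb N}$. It maps $H^0_W$ onto the proper subspace $W^{\mathbb N}[1/p]$. So there is no natural isomorphism.

Call a smooth morphism $Y\to X$ *acyclic* if its base change along every $X'\to X$ induces isomorphisms in both theories. Acyclic morphisms are stable under composition and base change, and they include affine bundles. We need one more kind. It is modelled on the quadrics $\sum x_iy_i=z(1-z)$, which Asok, Doran and Fasel [ADF] use as affine models of motivic spheres.

**Lemma 6.** *Suppose that the common zero set $Z$ of $f_1,\dots,f_r\in\mathcal O(X)$ is a disjoint union of closed sets $Z_0$ and $Z_1$. From the hypersurface*

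$$\Big\{\sum_i f_ix_i=z(1-z)\Big\}\subset X\times\mathbb A^{r+1}$$

*remove the points over $Z_0$ with $z=1$ and the points over $Z_1$ with $z=0$. The resulting open subscheme $Q$ is acyclic over $X$. On $Q$, we have $z=0$ at points over $Z_0$ and $z=1$ at points over $Z_1$.*

*Proof.* At points over $Z$ the equation forces $z\in\{0,1\}$, which gives the last assertion. It also gives $2z-1=\pm1$ there, so $Q\to X$ is smooth by the Jacobian criterion.

The construction commutes with base change, so it suffices to show that $H(X)\to H(Q)$ is bijective. By Lemma 3 and the symmetry $z\leftrightarrow1-z$, we may assume that $X$ is affine and $Z_1=\emptyset$. Both $X$ and $Q$ are now separated. By Theorem 1 we need only treat $H=H_W$. This is sheaf cohomology, so it has cohomology with supports and Zariski excision. Write $H_Z$ for cohomology with supports in the preimage of $Z$.

The substitution $y_i=x_i/(1-z)$ gives an $X$-isomorphism between the opens

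$$\{z\ne1\}\subset Q\qquad\text{and}\qquad\Big\{\sum_i f_iy_i\ne1\Big\}\subset X\times\mathbb A^r .$$

Its inverse is $z=\sum f_iy_i$, $x_i=(1-z)y_i$. Each of these opens contains the whole preimage of $Z$. By excision, $H_Z(X)\to H_Z(Q)$ is therefore identified with $H_Z(X)\to H_Z(X\times\mathbb A^r)$. The latter is bijective, by Lemma 3 over $X$ and over $X\setminus Z$ and the five lemma.

Over $X\setminus Z$ we can locally solve for some $x_i$, so $Q$ is an affine bundle there. The five lemma, applied to the long exact sequences with supports, finishes the proof. ∎

**Proposition 7.** *Every smooth $k$-scheme $X$ of finite type admits an acyclic morphism $Y\to X$ with $Y$ affine.*

*Proof.* By Lemma 4 it suffices to find a separated $Y$. We may assume that $X$ is connected. Construct the affine bundle $\pi:T\to X$ and the functions $e_i$ as in the first paragraph of the proof of Lemma 4, which does not use separatedness.

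*The map $\rho:T\to S=\operatorname{Spec}\mathcal O(T)$ is a local isomorphism.* The open $V_i=T_{e_i}\cap\pi^{-1}(U_i)$ is affine, and its complement in $T_{e_i}$ has codimension at least $2$. As $T$ is noetherian and normal,

$$\mathcal O(T)_{e_i}=\mathcal O(T_{e_i})=\mathcal O(V_i).$$

So $\rho$ maps $V_i$ isomorphically onto $S_{e_i}$, and the $S_{e_i}$ cover $S$. Thus $S$ is a smooth affine variety, and $\rho$ is birational and étale outside codimension $2$. The non-étale locus is cut out by the Jacobian determinant, so it is empty. By Zariski's main theorem, $\rho$ is an open immersion on each affine open of $T$.

*Separating the sheets of $\rho$.* Let $N$ be the complement of the open diagonal in $T\times_ST$. Its points are the pairs of distinct points of $T$ with the same image in $S$. Let $(a_j,b_j)$, for $1\le j\le m$, be the generic points of its irreducible components.

For each $j$, choose finitely many generators of the prime ideal $\rho(a_j)\subset\mathcal O(T)$. Their zero set in $T$ is locally irreducible, because $\rho$ is a local isomorphism. It is therefore the disjoint union of its irreducible components, two of which are $\overline{\{a_j\}}$ and $\overline{\{b_j\}}$. Apply Lemma 6 with $Z_0=\overline{\{a_j\}}$ and with $Z_1$ the union of the other components. We obtain an acyclic morphism $Q_j\to T$, with last coordinate $z_j$. Then

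$$Y=Q_1\times_T\dots\times_TQ_m$$

is acyclic over $T$, hence over $X$. (If $m=0$, take $Y=T$.)

The equations of the $Q_j$ have coefficients in $\mathcal O(S)=\mathcal O(T)$. Together they define an affine $S$-scheme $S'$, and $Y$ is open in $T\times_SS'$. Hence $Y\to S'$ is a local isomorphism.

Suppose that two distinct points of $Y$ have the same image in $S'$. Their images in $T$ are then distinct, and form a point of $N$. This point is a specialisation of some $(a_j,b_j)$. So $z_j=0$ at the first point of $Y$ and $z_j=1$ at the second. This is impossible, since $z_j$ is a function on $S'$.

Thus $Y\to S'$ is an injective local isomorphism, hence an open immersion, and $Y$ is separated. ∎

*Proof of Theorem 5.* Define $c_X$ by (1), using any acyclic $\pi:T\to X$ with $T$ affine. Given $f:X\to X'$, use Proposition 7 to choose an acyclic morphism $P\to T\times_{X'}T'$ with $P$ affine. Then $u:P\to T$ is acyclic, and the computation (2) applies unchanged. Independence of $T$ and uniqueness follow as before. ∎

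## References

- [ADF] A. Asok, B. Doran, J. Fasel, *Smooth models of motivic spheres and the clutching construction*, Int. Math. Res. Not. (2017), 1890–1925.
- [Ar] A. Arabia, *Relèvements des algèbres lisses et de leurs morphismes*, Comment. Math. Helv. 76 (2001), 607–639.
- [B] P. Berthelot, *Finitude et pureté cohomologique en cohomologie rigide*, Invent. Math. 128 (1997), 329–377.
- [CT] B. Chiarellotto, N. Tsuzuki, *Cohomological descent of rigid cohomology for étale coverings*, Rend. Sem. Mat. Univ. Padova 109 (2003), 63–215.
- [DLZ] C. Davis, A. Langer, T. Zink, *Overconvergent de Rham–Witt cohomology*, Ann. Sci. Éc. Norm. Supér. (4) 44 (2011), 197–262.
- [DZB] C. Davis, D. Zureick-Brown, *Integral Monsky–Washnitzer cohomology and the overconvergent de Rham–Witt complex*, Math. Res. Lett. 21 (2014), 281–288.
- [E] R. Elkik, *Solutions d'équations à coefficients dans un anneau hensélien*, Ann. Sci. Éc. Norm. Supér. (4) 6 (1973), 553–603.
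- [ES] V. Ertl, J. Sprang, *Integral comparison of Monsky–Washnitzer and overconvergent de Rham–Witt cohomology*, Proc. Amer. Math. Soc. Ser. B 5 (2018), 64–72.
- [J] J.-P. Jouanolou, *Une suite exacte de Mayer–Vietoris en K-théorie algébrique*, in Algebraic K-theory I, Lecture Notes in Math. 341, Springer, 1973, 293–316.
- [L] N. Lawless, *A comparison of overconvergent Witt de-Rham cohomology and rigid cohomology on smooth schemes*, arXiv:1810.10059 (2018).
- [LS] B. Le Stum, *The overconvergent site*, Mém. Soc. Math. Fr. 127 (2011).
- [MW] P. Monsky, G. Washnitzer, *Formal cohomology I*, Ann. of Math. (2) 88 (1968), 181–217.
- [vdP] M. van der Put, *The cohomology of Monsky and Washnitzer*, Mém. Soc. Math. Fr. 23 (1986), 33–59.
- [We] C. Weibel, *Homotopy algebraic K-theory*, Contemp. Math. 83 (1989), 461–488.
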